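\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\sf T}}

\title{Two colors seen along a random walk determine almost every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vertices of an unknown graph are colored at random, and we are told only the colors visited by a simple random walk. Benjamini, Kozma, Lov\'asz, Romik and Tardos asked how many colors are needed to recover the graph. We prove that for asymptotically almost all graphs the answer is two. The proof compares the frequencies of color patterns one prime at a time. We also show that every connected graph on $n$ vertices can be recovered with high probability if and only if the number of colors grows faster than $n^{4/3}$.
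\end{abstract}

\section{Introduction}

Benjamini, Kozma, Lov\'asz, Romik and Tardos~\cite[Section 7]{BKL} posed the following problem. The vertices of a connected graph of size $n$ are labelled at random with $m(n)$ colors. A simple random walk reports the color of its position after each step. How many colors are needed to recover the graph from these reports? In this paper, we show that two colors are enough for almost every graph. This is best possible, since one color carries no information.

The problem belongs to the program of learning a graph from partial observations of a random process, started in~\cite{BL}. It is close to scenery problems~\cite{BK}, where the graph is known and the coloring is not. Benjamini, Helman Tov and Zhukovskii~\cite{BHZ} proved that the noisy voter model, observed at one vertex, distinguishes two independent random graphs for almost all values of the noise. They extract a sum of reciprocals of degrees from the frequency of a pattern, and separate two such sums by a prime that divides some of the degrees. Our proof also works with frequencies and primes. However, we must rule out all competing graphs rather than a single random one. So we use all patterns and all primes together, and the primes that divide degrees require most of the work.

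All graphs below are simple and have at least two vertices. Let $G$ be connected, and let $c:V(G)\to[m]$ be a coloring with classes $V_a=c^{-1}(a)$. Let $v_0,v_1,\ldots$ be the stationary simple random walk on $G$. The {\it frequency} of a word $w=a_0\ldots a_k$ is
$$
f(w)={\sf P}\bigl(c(v_0)=a_0,\ldots,c(v_k)=a_k\bigr).
$$
By the ergodic theorem, $f(w)$ is almost surely the limiting density of occurrences of $w$ in the observed sequence, wherever the walk starts. So the observer knows all the frequencies. Here is our main result.

\begin{theorem}
Let $G_n$ be a uniformly random graph on $[n]$, and let $c:[n]\to\{1,2\}$ be an independent uniformly random coloring. With high probability (whp), every connected $2$-colored graph that has at most $n$ vertices and the same frequencies as $(G_n,c)$ is isomorphic to $(G_n,c)$.
\label{th:two}
\end{theorem}

We prove it in Section~\ref{sc:random}. The observer need not know $n$: it suffices to output a smallest colored graph with the observed frequencies. Some bound on the size of the competitor is necessary, because a connected cover of a colored graph has the same frequencies.

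For the worst graph, many more colors are required. A {\it decoder} is a measurable map from color sequences to graphs. It {\it succeeds} on $G$ if its output is isomorphic to $G$. Let $\rho(n,m)$ be the supremum over decoders of the minimum, over connected graphs on $[n]$, of the success probability under a uniformly random $m$-coloring.

\begin{theorem}
Let $m=m(n)$. Then $\rho(n,m)\to1$ if and only if $m/n^{4/3}\to\infty$. If $m=o(n^{4/3})$, then $\rho(n,m)\to0$.
\label{th:all}
\end{theorem}

The two directions are proved in Sections~\ref{sc:all} and~\ref{sc:oct}. The problem of~\cite{BKL} is also addressed in a very recent preprint of Nguyen~\cite{Nguyen}. We have seen only excerpts of it, which do not state its bounds. Theorem~\ref{th:all} may therefore overlap with that work, partly or fully, and we claim no priority for it. We know of no earlier result that recovers almost all graphs from a bounded number of colors. By Theorem~\ref{th:all}, no bound valid for all graphs can give this.

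Our arithmetic argument is related to the method of Wang and Xu~\cite{WX}, who study generalized cospectral graphs through the denominators of a rational orthogonal matrix. Xiang~\cite{Xiang} recently developed that method to prove that almost all graphs are determined by their generalized spectrum. Lu~\cite{Lu} proved that the adjacency and degree matrices of a random graph generate $\mathbb{Z}^n$ from the all-ones vector, by excluding invariant subspaces modulo every prime. In these works the available data are integer counts. Our observer sees only probabilities, and knows neither the degrees nor the number of edges. We do not use their results.

In Section~\ref{sc:freq}, we give a deterministic criterion for two colored graphs with equal frequencies to be isomorphic. Section~\ref{sc:random} verifies it for random graphs, Sections~\ref{sc:all} and~\ref{sc:oct} treat the worst case, and Section~\ref{sc:last} lists some open questions.

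\section{Frequencies}
\label{sc:freq}

We write $d(v)$ for the degree of $v$, and $\vol=\sum_v d(v)$. Let $A$ be the adjacency matrix, $D$ the diagonal matrix of degrees, and $P=D^{-1}A$. The same objects for a second graph $G'$ are denoted by $d',\vol',A'$, and so on. For a matrix $M$, let $M[R,S]$ be its submatrix with rows $R$ and columns $S$, and let $M[R]=M[R,R]$. We identify $F^U$ with the space of vectors supported on $U$. The all-ones vector is $\one$.

Let $(G,c)$ be a $2$-colored graph on $[n]$, and let $F$ be a field. A subspace $X\subseteq F^n$ is {\it split} if $X=X_1\oplus X_2$ with $X_i\subseteq F^{V_i}$. We call $(G,c)$ {\it stable over $F$} if $\dim X+\dim Y<n$ for all nonzero split subspaces $X,Y$ such that
\begin{equation}
x\T Ay=x\T Dy=0\quad\text{for all }x\in X,\ y\in Y.
\label{eq:orth}
\end{equation}

\begin{theorem}
Let $(G,c)$ be a connected $2$-colored graph on $[n]$ that is stable over every field. Let $(G',c')$ be a connected $2$-colored graph with at most $n$ vertices and the same frequencies. Then
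\begin{enumerate}
\item $G'$ has $n$ vertices, and $P'$ is similar to $P$;
\item $\det D$ divides $\det D'$;
\item if $\vol'=\vol$ and $\det D'=\det D$, then the two colored graphs are isomorphic.
\end{enumerate}
\label{th:criterion}
\end{theorem}

The first part follows the classical treatment of functions of Markov chains~\cite{Gilbert}. The second is modelled on the Hilbert--Mumford criterion in invariant theory. The third uses the indecomposable lattice vectors of Eichler and Kneser.

\subsection{Proof of Theorem~\ref{th:criterion}}

1. For a nonempty word $w$, let $\varphi_w(v)$ be the probability that the color sequence of the walk started at $v$ begins with $w$. Then $\varphi_{aw}$ is supported on $V_a$, and
$$
\varphi_1+\varphi_2=\one,\qquad P\varphi_w=\varphi_{1w}+\varphi_{2w}.
$$
So the rational span $X$ of these vectors is nonzero, split and $P$-invariant. Its $D$-orthogonal complement $Y$ is split, and (\ref{eq:orth}) holds because $A=DP$. Stability over $\mathbb{Q}$ gives $Y=0$, that is, $X=\mathbb{Q}^n$.

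Put $\langle x,y\rangle=x\T Dy/\vol$. By reversibility, $\langle\varphi_{aw_1},\varphi_{aw_2}\rangle=f(\bar w_1aw_2)$, where $\bar w_1$ is $w_1$ reversed. Words with different first letters give orthogonal vectors. Thus the Gram matrices agree in the two graphs, and $\varphi'_w\mapsto\varphi_w$ extends to a linear isometry $Q$ from the span of the $\varphi'_w$ onto $\mathbb{Q}^n$. Hence $G'$ has exactly $n$ vertices, and we may label them so that $c'=c$. The matrix $Q\in\mathrm{GL}_n(\mathbb{Q})$ preserves both spaces $\mathbb{Q}^{V_i}$, and $Q\one=\one$, $QP'=PQ$. With $\gamma=\vol'/\vol$, we get
\begin{equation}
D'=\gamma Q\T DQ,\qquad A'=D'P'=\gamma Q\T AQ.
\label{eq:congruence}
\end{equation}

2. Fix a prime $p$. Let $\nu_p$ be the $p$-adic valuation, and let $\mathbb{Z}_{(p)}=\{r\in\mathbb{Q}:\nu_p(r)\geq0\}$. Apply the elementary divisor theorem to each of the two blocks of $Q$. We obtain a basis $x_1,\ldots,x_n$ of $\mathbb{Z}_{(p)}^n$, with each $x_i$ supported on one color class, and integers $\ell_1\leq\ldots\leq\ell_n$ such that the vectors $p^{\ell_i}x_i$ form a basis of $Q\mathbb{Z}_{(p)}^n$. Set $\kappa_i=2\ell_i+\nu_p(\gamma)$.

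By (\ref{eq:congruence}), the forms $\gamma A$ and $\gamma D$ take values in $\mathbb{Z}_{(p)}$ on $Q\mathbb{Z}_{(p)}^n$. Therefore, $p$ divides $x_i\T Ax_j$ and $x_i\T Dx_j$ whenever $\kappa_i+\kappa_j<0$. If $\kappa_i+\kappa_{n-i}<0$ for some $i\in[n-1]$, then the spans of $x_1,\ldots,x_i$ and of $x_1,\ldots,x_{n-i}$ modulo $p$ contradict stability over $\mathbb{F}_p$. So $\kappa_i+\kappa_{n-i}\geq0$ for all $i\in[n-1]$. Summing gives $\kappa_1+\ldots+\kappa_{n-1}\geq0$, and then $\kappa_n\geq0$ by monotonicity. Hence
$$
\nu_p(\det D'/\det D)=\kappa_1+\ldots+\kappa_n\geq0,
$$
with equality only if every $\kappa_i$ is zero. As $p$ was arbitrary, the second part follows.

\medskip

3. Now $\gamma=1$, and all $\ell_i$ vanish for every $p$. So $Q$ is an isometry of the lattice $(\mathbb{Z}^n,D')$ onto $(\mathbb{Z}^n,D)$. Call a lattice vector {\it decomposable} if it is a sum of two nonzero orthogonal lattice vectors. For a positive diagonal form, every vector with at least two nonzero coordinates is decomposable. A standard basis vector $e_v$ is not. Indeed, if $e_v=x+y$, then all $x_uy_u\leq0$, so orthogonality forces all $x_uy_u=0$, and $\{x,y\}=\{0,e_v\}$. Thus each column of $Q$ has exactly one nonzero entry. Since $Q\one=\one$, it is a permutation matrix. It preserves colors, and $A'=Q\T AQ$. \qed

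\section{Random graphs}
\label{sc:random}

In this section, $G=G_n$ and $c$ are as in Theorem~\ref{th:two}. We may assume that $G$ is connected, that $|V_i|=(1/2+o(1))n$, and that all degrees equal $n/2+O(\sqrt{n\ln n})$.

\subsection{Proof of Theorem~\ref{th:two}}

The main step is the following lemma, which we prove in Section~\ref{sc:stable}.

\begin{lemma}
Whp $(G_n,c)$ is stable over all fields simultaneously.
\label{lm:stable}
\end{lemma}

We need three more properties, each of which holds whp.
\begin{itemize}
\item[(i)] All eigenvalues of $P$ but one are $O(n^{-1/2})$.
\item[(ii)] $\sum_v(d(v)-\frac{n-1}{2})^2=(1/4+o(1))n^2$.
\item[(iii)] The numbers of edges inside $V_1$, inside $V_2$, and between $V_1$ and $V_2$ have greatest common divisor $\Delta\leq\sqrt{\ln n}$.
\end{itemize}
For (i), recall that $\|A-{\sf E}A\|=O(\sqrt n)$ whp~\cite{FK}. So $D^{-1/2}AD^{-1/2}$ is within $O(n^{-1/2})$ of a symmetric matrix of rank one. The sum in (ii) has mean $n(n-1)/4$ and variance $O(n^3)$. Given $c$, the three numbers in (iii) are independent binomial variables with $\Theta(n^2)$ trials. By unimodality, each is divisible by $j$ with probability at most $1/j+O(1/n)$. The sum of the cubes of these bounds over $\sqrt{\ln n}<j\leq n^2$ is $o(1)$.

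Let $(G',c')$ be connected, with at most $n$ vertices and the same frequencies. By Theorem~\ref{th:criterion}, it has $n$ vertices and $\det D'/\det D$ is a positive integer. It remains to show that $\gamma=\vol'/\vol$ equals $1$ and that $\det D'<2\det D$.

By the AM--GM inequality, $\vol'\geq n(\det D)^{1/n}$, so $\gamma\geq1-O(\sqrt{\ln n/n})$. For the upper bound we use the two-step return probabilities, as in~\cite{BHZ}. Since $P'$ is similar to $P$, property (i) gives
$$
S:=D'^{-1/2}A'D'^{-1/2}=\psi\psi\T+S_0,\qquad \psi_u=\sqrt{d'(u)/\vol'},
$$
where $S_0\psi=0$ and $\|S_0\|=O(n^{-1/2})$. Thus, for every $u$,
\begin{equation}
\sum_v\frac{A'_{uv}}{d'(u)d'(v)}=(S^2)_{uu}=O(1/n).
\label{eq:return}
\end{equation}
Let $L=\{u:d'(u)<n^{3/4}\}$. From $(n/3)^n\leq\det D'\leq n^{n-|L|/4}$, we get $|L|=O(n/\ln n)$. Put $y_u=d'(u)^{-1/2}$ for $u\notin L$, and $y_u=0$ for $u\in L$. Then $\|y\|^2\leq n^{1/4}$ and $(\psi\T y)^2\leq n^2/\vol'$. We bound the pairs that meet $L$ by (\ref{eq:return}), and obtain
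$$
\mathrm{tr}\,P'^2=\sum_{u,v}\frac{A'_{uv}}{d'(u)d'(v)}\leq y\T Sy+O\left(\frac{|L|}{n}\right)\leq\frac{n^2}{\vol'}+O\left(\frac1{\ln n}\right).
$$
Both $\mathrm{tr}\,P'^2=\mathrm{tr}\,P^2$ and $n^2/\vol$ equal $2+O(\sqrt{\ln n/n})$. Therefore, $\gamma=1+O(1/\ln n)$.

Since the words of length two have the same frequencies, the three edge counts of $G'$ are $\gamma$ times those of $G$. So $\gamma\Delta$ is an integer. By (iii), $|\gamma\Delta-\Delta|<1$, and thus $\gamma=1$.

Finally, let $\bar d=\vol/n$ and $\delta_v=d(v)/\bar d-1$. We have $\sum\delta_v=0$, $\max|\delta_v|=o(1)$ and, by (ii), $\sum\delta_v^2\leq1+o(1)$. The AM--GM inequality gives $\det D'\leq\bar d^{\,n}$, so
$$
\ln\frac{\det D'}{\det D}\leq-\sum_v\ln(1+\delta_v)\leq\frac12+o(1)<\ln2.
$$
The third part of Theorem~\ref{th:criterion} now applies. \qed

\subsection{Counting over all fields at once}
\label{sc:count}

To prove Lemma~\ref{lm:stable}, we show that an unstable graph has many adjacencies that can be computed from a few field elements. The next lemma makes this unlikely. It is a decision tree version of Nelson's bound on zero patterns~\cite{Nelson}, which extends a theorem of R\'onyai, Babai and Ganapathy~\cite{RBG}. We follow Nelson's proof.

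\begin{lemma}
Consider a binary tree of depth at most $L$. Each inner node carries an integer polynomial in $t$ variables, of degree at most $L$, whose coefficients have absolute values summing to at most $2^L$. A point of $F^t$ starts at the root, and moves left where the polynomial vanishes and right otherwise. Then at most $(L^2+1)^t(L^2+L+2)$ leaves are reached, over all fields $F$ together.
\label{lm:tree}
\end{lemma}

\begin{proof}
Suppose that $K\leq2^L$ leaves are reached. For each such leaf $\ell$, let $r_\ell$ be the product of the polynomials at the right turns on the way to $\ell$. At a point that reaches $\ell$, we have $r_\ell\neq0$, while $r_{\ell'}=0$ for every leaf $\ell'$ to the right of $\ell$. Considering the leftmost leaf involved, we see that no nontrivial combination of the $r_\ell$ with coefficients $0,\pm1$ is the zero polynomial. So the $2^K$ subset sums of the $r_\ell$ are distinct. They involve at most $(L^2+1)^t$ monomials, and each coefficient takes at most $2^{L^2+L+2}$ values. The bound follows.
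\end{proof}

A {\it procedure with $t$ parameters} starts from fixed integers of absolute value at most $n$, called the {\it data}, and from $t$ elements of a field. Its instructions do not depend on the field. It runs for a bounded number of rounds. A round consists of $n^{O(1)}$ operations on matrices of size $n^{O(1)}$ whose entries were available before this round. The operations are testing for zero, adding, multiplying, raising to a power at most $n$, solving a linear system, and finding a basis of a kernel or of a column space. The procedure outputs the zero pattern of a computed vector, or stops if an instruction cannot be carried out. Note that choosing a vector in a computed space of dimension $r$ costs $r$ parameters.

A maximal nonsingular submatrix can be found by testing $n^{O(1)}$ minors, adding one row and one column at a time. The linear algebra operations are then given by Cramer's rule. By induction on the rounds, every computed element is a ratio of integer polynomials in the parameters, whose degrees and logarithms of the sums of absolute values of coefficients are $n^{O(1)}$. So Lemma~\ref{lm:tree} applies with $L=n^{O(1)}$, and a procedure has at most $n^{O(t+1)}$ outputs over all fields. In particular, if $N$ bits are independent and uniform given the data, then
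\begin{equation}
{\sf P}(\text{the procedure outputs these bits for some field and parameters})\leq n^{O(t+1)}2^{-N}.
\label{eq:count}
\end{equation}

\subsection{Proof of Lemma~\ref{lm:stable}}
\label{sc:stable}

Write $A=B+C$, where $B$ records the edges inside the color classes and $C$ the edges between them. For a field $F$, let
$$
Z=\{v:d(v)=0\text{ in }F\},\qquad Z_i=Z\cap V_i,
$$
so that $\ker D=F^Z$. The {\it type} of $F$ is its characteristic if this is a prime at most $n$. All other fields form one more type, for which $Z=\varnothing$. There are at most $n$ types, and $Z$ depends on $F$ only through its type. Set $g=n^{0.1}$ and $h=n^{0.6}$. Unless stated otherwise, we condition on $c$.

\begin{claim}
Whp the following hold for every field $F$.
\begin{itemize}
\item[(a)] For $U\in\{[n],Z\}$ and $\alpha,\beta\in F$, the nullity of $(B+\alpha C+\beta D)[U]$ is at most $g$.
\item[(b)] The nullity of $C[Z]$ is at most $h$.
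\item[(c)] For distinct $u,u'\in V_i$, at least $n/10$ vertices of $V_{3-i}\setminus Z$ are adjacent to exactly one of $u,u'$.
\item[(d)] $\ker B\cap\ker D=0$. For every $\lambda\in F$, the space $\ker B+\ker(B-\lambda D)$ contains neither of the indicator vectors $\one_{V_1},\one_{V_2}$.
\end{itemize}
\label{cl:typical}
\end{claim}

\begin{proof}
(a) Suppose that the symmetric matrix $M=(B+\alpha C+\beta D)[U]$ has nullity $r>g$. Let $I$ index a basis of its rows, and let $R=U\setminus I$. Then $|R|=r$, the matrix $M[I]$ is invertible, and
$$
M[R]=M[R,I]\,M[I]^{-1}M[I,R].
$$
Fix the type and $R$, and expose all pairs not contained in $R$. This reveals the degrees outside $R$, and therefore $I$. So the right-hand side is computed from the two parameters $\alpha,\beta$. It gives $A_{uv}$ for all pairs in $R$ of equal color, and there are at least $r^2/5$ of them. By (\ref{eq:count}), the failure probability is at most $\sum_{r>g}n^{r+O(1)}2^{-r^2/5}=o(1)$.

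(b) For a given type, $Z$ depends only on the graph. Using the randomness of $c$, Hoeffding's inequality shows that whp $\bigl||Z_1|-|Z_2|\bigr|\leq n^{0.55}$ for all types. Suppose that, for some $U_i\subseteq V_i$, the matrix $A[U_1,U_2]$ has rank less than $\min_i|U_i|-n^{0.55}$. Take a maximal nonsingular submatrix $A[I_1,I_2]$. As in (a), the more than $n^{1.1}$ entries of $A[U_1\setminus I_1,U_2\setminus I_2]$ are computed from the other entries, now without parameters. There are at most $3^n$ choices of the four sets, so whp this never happens. Then the nullity of $C[Z]$, which is $|Z|-2\,\mathrm{rank}\,A[Z_1,Z_2]$, is at most $3n^{0.55}$.

(c) Fix the type and $u,u'$, and expose $B$. The vertices $v\in V_{3-i}$ qualify independently. Each is adjacent to exactly one of $u,u'$ with probability $1/2$. Given this, its adjacency to a third vertex of $V_i$ makes $d(v)$ nonzero in $F$ with probability at least $1/2$. The Chernoff bound and a union bound finish the proof.

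(d) The spaces in question are split, so it suffices to consider $V_1$. Let $B_1=A[V_1]$ and $b=B_1\one$. Fix a vector $x$ with $x_u\neq0$, and expose all pairs not containing $u$. Then the coordinates $(B_1x)_v$, $v\neq u$, are independent, and each is nonzero with probability at least $1/2$. This has two consequences whp. First, for every type, $b$ has at least $\sqrt n$ nonzero coordinates. Second, for every prime $p\leq n$, every nonzero vector of $\ker B_1$ over $\mathbb{F}_p$ has at least $\sqrt n$ nonzero coordinates, since there are only $n^{O(\sqrt n)}$ sparser vectors.

If (d) fails, there are $\theta\in\{0,1\}$ and $y\in\ker B_1+F\one$, with at least $\sqrt n$ nonzero coordinates, such that
$$
d(v)y_v=\theta b_v\quad\text{for all }v\in V_1.
$$
Indeed, a common kernel vector can exist only in characteristic $p\leq n$, and it can be chosen over $\mathbb{F}_p$. We take it as $y$, with $\theta=0$. If instead $\one=x'+x''$ with $B_1x'=0$ and $B_1x''=\lambda Dx''$, we take $y=\lambda(\one-x')$ and $\theta=1$. In this case the support of $y$ contains that of $b$.

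Fix $w\in V_2$, and expose all pairs except those between $w$ and $V_1$. By (a), at most $g+2$ parameters give $y$ and $\theta$. They determine the support of $y$ and, for each $v$ in it, the bit $A_{vw}=\theta b_v/y_v-\sum_{u\neq w}A_{vu}$. Each of the $n^{O(g)}$ possible outputs with support of size at least $\sqrt n$ is correct with probability at most $2^{-\sqrt n}$.
\end{proof}

Suppose now that (a)--(d) hold, but $X,Y$ violate stability over $F$. Extending the field and passing to split subspaces, we may assume that $F$ is algebraically closed and that $\dim X+\dim Y=n$. Let $W=Y^\perp$ for the standard bilinear form. Since $X$ and $Y$ are split, (\ref{eq:orth}) holds for $B$ and $C$ separately. Thus
\begin{equation}
BX+CX+DX\subseteq W,\qquad\dim W=\dim X.
\label{eq:W}
\end{equation}
Let $X^0=X\cap F^Z$. The space $DX\subseteq W$ has dimension $\dim X-\dim X^0$, and its vectors vanish on $Z$. So the projection of $W$ to $F^Z$ has dimension at most $\dim X^0$, and
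\begin{equation}
\dim\bigl(B[Z]X^0+C[Z]X^0\bigr)\leq\dim X^0.
\label{eq:W0}
\end{equation}
The same statements hold with $X$ and $Y$ exchanged. We show that each of the following two cases has probability $o(1)$.

\subsubsection{One of the subspaces is small}

Let $k=\dim X\leq n^{0.7}$. Let $\mu$ be an indeterminate, and let $s$ be the nullity of $B-\mu D$ on $X\otimes F(\mu)$. We first find a subspace $E\subseteq X$ of dimension $s+1$ that lies in a space of one of the two forms
\begin{equation}
\ker B+\ker(B-\lambda D),\qquad\ker\bigl((\alpha B+\beta C)[Z]\bigr)\ \text{ with }(\alpha,\beta)\neq(0,0).
\label{eq:forms}
\end{equation}
\begin{itemize}
\item If $s\geq1$, then $X\cap\ker B$ and $X\cap\ker(B-D)$ both have dimension at least $s$. By (d), their sum has dimension at least $2s\geq s+1$.
\item If $s=0$ and $X^0=0$, then $D$ maps $X$ bijectively onto $W$. So $Bx=\lambda Dx$ for some $\lambda\in F$ and some nonzero $x\in X$.
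\item If $s=0$ and $X^0\neq0$, then, by (\ref{eq:W0}), $B[Z]$ and $C[Z]$ map $X^0$ into one space of the same dimension. Some nontrivial combination of these two maps has zero determinant.
\end{itemize}
Note that the second form in (\ref{eq:forms}) is used only when $\dim E=1$.

By (\ref{eq:W}), the map $(x,z)\mapsto Cx-(B-\mu D)z$ sends $(E\oplus X)\otimes F(\mu)$ to $W\otimes F(\mu)$. Its kernel has dimension at least $s+1$, and the part of the kernel with $x=0$ has dimension $s$. The matrix of the map has $k$ rows and entries of degree at most one. By Cramer's rule, there are polynomial vectors $x\neq0$ and $z$ of degree at most $k$, with the coefficients of $x$ in $E$, such that
\begin{equation}
Cx=(B-\mu D)z.
\label{eq:relation}
\end{equation}

Neither space in (\ref{eq:forms}) contains a nonzero vector that is constant on both color classes. For the first space, which is split, this follows from (d). For the second, it holds because $Z$ contains neither class, by (c). So there are vertices $u,u'$ of the same color, say in $V_1$, for which the polynomial $q=x_u-x_{u'}$ is nonzero.

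Fix the type, $u$ and $u'$. Let $J$ be the set of vertices of $V_2\setminus Z$ adjacent to exactly one of $u,u'$. Expose $J$ and all pairs except those between $J$ and $\{u,u'\}$. Replacing an edge $vu'$ by $vu$, or conversely, changes no degree in $V_2$, and so does not change $J$. Hence the bits $\xi_v=A_{vu}=1-A_{vu'}$, $v\in J$, are independent and uniform. We compute them by a procedure.

The data contain $B$ and all degrees except $d(u),d(u')$. Two parameters therefore give $D$ and $Z$. The matrix $C[Z]$ is known, since $J\cap Z=\varnothing$. At most two more parameters give the space in (\ref{eq:forms}). For the first form, $x$ then costs at most $2g(k+1)$ parameters. For the second, $x$ is a scalar polynomial times one vector, and it costs at most $h+k+1$ parameters. Restricted to $V_2$, equation (\ref{eq:relation}) reads
\begin{equation}
q\xi+y=(B-\mu D)z,
\label{eq:system}
\end{equation}
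where $y$ is computed from $x$ and the data. We regard this as a linear system over $F$. Its unknowns are $\xi\in F^J$ and the coefficients of $z\in F[\mu]^{V_2}$, with $\deg z\leq k$.

We claim that the homogeneous system $q\xi=(B-\mu D)z$ has a solution space of dimension at most $(k+1)g$. If $\lambda$ is a root of $q$, then $z(\lambda)\in\ker(B-\lambda D)$. By (a), at most $g$ linear conditions force $z(\lambda)=0$, and we then divide $q$ and $z$ by $\mu-\lambda$. Repeat this until $q$ is constant, and write $z=z_0+\ldots+z_j\mu^j$, where $j$ is the current bound on the degree. Comparing coefficients, we get $Dz_j=0$. We also get that $Bz_j$ equals $Dz_{j-1}$ if $j\geq1$, and $q\xi$ if $j=0$. Both of these vectors vanish on $Z$, so $z_j\in\ker B[Z]$. Again, at most $g$ conditions force $z_j=0$. Every step lowers the bound on the degree by one. After $k+1$ steps in total we have $z=0$, and then $\xi=0$, as claimed.

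So $(k+1)g$ further parameters select the true solution of (\ref{eq:system}). We have used $O(n^{0.8})$ parameters, while $|J|\geq n/10$ by (c). We apply (\ref{eq:count}) and a union bound over the type, $u$, $u'$ and the two forms. This case has probability at most $n^{O(n^{0.8})}2^{-n/10}=o(1)$.

\subsubsection{Both subspaces are large}

Let $\dim X,\dim Y>n^{0.7}$. This time we compute the two subspaces entirely.

\begin{claim}
Let $M,N$ be square matrices of order at most $n$ over an algebraically closed field $F$. Suppose that the spaces $\ker(M-\lambda N)$, $\lambda\in F$, and $\{x\in\ker N:Mx\in\mathrm{Im}\,N\}$ have dimension at most $h$. Let $H$ be a subspace with $\dim(MH+NH)\leq\dim H$. Then a procedure computes a basis of $H$ from $M$, $N$, a basis of $H\cap\ker N$, and $O(hn)$ parameters.
\label{cl:generate}
\end{claim}

\begin{proof}
Choose $H'\supseteq MH+NH$ with $\dim H'=\dim H$. In bases adapted to $H$ and $H'$, the matrix $M$ is block triangular with two square diagonal blocks. The kernel of the first block lies in $\ker M$, and the cokernel of the second is a quotient of the cokernel of $M$. So both blocks have nullity at most $h$. Hence there is an invertible $M'$ with $M'H=H'$ and $\mathrm{rank}(M'-M)\leq2h$. It costs at most $4hn$ parameters.

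The matrix $T=M'^{-1}N$ preserves $H$. For $\theta\neq0$, the space $\ker(T-\theta)=\ker(M'-\theta^{-1}N)$ has dimension at most $3h$. So does $\ker T\cap\mathrm{Im}\,T=\{x\in\ker N:M'x\in\mathrm{Im}\,N\}$. Thus the $F[T]$-module $TH\cong H/(H\cap\ker N)$ has at most $3h$ Jordan blocks for each eigenvalue, and so it is generated by at most $3h$ elements. We supply lifts $x_i\in H$ of these generators as parameters. Then $H$ is spanned by $H\cap\ker N$ and the vectors $T^jx_i$, $0\leq j<n$.
\end{proof}

Apply the claim to $M=B[Z]$, $N=C[Z]$ and $H=X^0$. Its assumptions follow from (a), (b) and (\ref{eq:W0}), and a basis of $X^0\cap\ker C[Z]$ costs at most $hn$ parameters. Then apply it to $M=B$, $N=D$ and $H=X$. Here $X\cap\ker D=X^0$ and $\{x\in\ker D:Bx\in\mathrm{Im}\,D\}=\ker B[Z]$, so the assumptions follow from (a) and (\ref{eq:W}). The same works for $Y$. We conclude that $X$ and $Y$ are computed from $B$, $D$, $C[Z]$ and $O(n^{1.6})$ parameters.

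Next, we find many other adjacencies that $X$ and $Y$ determine. By (a) and (\ref{eq:orth}), $\dim X_i+\dim Y_i\leq|V_i|+g$ for both $i$. Since the total is $n$, we also have $\dim X_i+\dim Y_i\geq|V_i|-g$. In the same way, the nullity bound for $B[Z]$ gives $\dim(X_i\cap F^Z)+\dim(Y_i\cap F^Z)\leq|Z_i|+g$. Let $\bar X_i,\bar Y_i$ be the projections of $X_i,Y_i$ to $F^{V_i\setminus Z}$. Then, by (c),
$$
\dim\bar X_i+\dim\bar Y_i\geq|V_i\setminus Z|-2g\geq n/10-2g.
$$
Exchanging $X$ and $Y$ if necessary, assume that $\dim\bar Y_2\geq n/30$. If $\dim X_1<n^{0.7}/2$, then $\dim X_2\geq n^{0.7}/2$ and $\dim\bar Y_1\geq n/30$. So, up to exchanging the colors, there are sets
$$
R\subseteq V_1,\quad S\subseteq V_2\setminus Z,\qquad|R|\geq n^{0.7}/2,\quad|S|\geq n/30,
$$
such that $X_1$ projects onto $F^R$ and $Y_2$ projects onto $F^S$.

Fix $R$ and $S$, and expose all pairs except those between them. We supply $D$ by $n$ parameters. The matrices $B$ and $C[Z]$ are known, since $S\cap Z=\varnothing$, so we can compute $X$ and $Y$. For $u\in R$ and $v\in S$, find $x\in X_1$ that equals $e_u$ on $R$, and $y\in Y_2$ that equals $e_v$ on $S$. The equation $x\T Ay=0$ expresses $A_{uv}$ through exposed entries. By (\ref{eq:count}) and a union bound over $R,S$, this case has probability at most $4^nn^{O(n^{1.6})}2^{-n^{1.7}/60}=o(1)$. Lemma~\ref{lm:stable} follows. \qed

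\section{Arbitrary graphs}
\label{sc:all}

Here we show that $\rho(n,m)\to1$ when $m/n^{4/3}\to\infty$. Call a vertex {\it unique} if no other vertex has its color. The {\it trace} of a vertex $w\notin V_a$ on $V_a$ is the set of its neighbors in $V_a$. A connected colored graph is {\it good} if
\begin{itemize}
\item[(G1)] every color class has at most three vertices, and some vertex is unique;
\item[(G2)] every vertex $v$ has a neighbor whose color occurs only once among $v$ and its neighbors;
\item[(G3)] if at least two vertices have one-point traces on a class of size two, then one of them is unique;
\item[(G4)] every nonempty trace on a class of size three is the trace of a unique vertex.
\end{itemize}

Fix a connected $G$ and $m\geq4n$. Property (G1) fails with probability at most $n^4/m^3+n/m$. For (G2), reveal the color of $v$ and then those of its $d$ neighbors. A failure means that at least $\lceil d/2\rceil$ neighbors repeat an earlier color. This has probability at most $(4d/m)^{\lceil d/2\rceil}$, and the sum over $v$ is $O(n/m+n^5/m^4)$. For (G3), choose in advance, for each pair of vertices, two vertices with one-point traces on it, if they exist. The probability that some pair is monochromatic and neither chosen vertex is unique is at most $n^2m^{-1}((n/m)^2+1/m)$. For (G4), choose one vertex for each nonempty trace on each triple. This gives the bound $7n^3m^{-2}\cdot n/m$. So the coloring is good whp, uniformly in $G$.

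By the next lemma, the decoder may output any good colored graph with the observed frequencies.

\begin{lemma}
Two good colored graphs with the same frequencies of all words of length at most four are isomorphic.
\end{lemma}

\begin{proof}
Let $d_b(v)$ be the number of neighbors of $v$ of color $b$, and let $x_v=(d_b(v))_b$. The numbers $\vol\cdot f(ab)=\sum_{v\in V_a}d_b(v)$ are integers. By (G1) and (G2), one of them equals $1$. So $1/\vol$ is the least positive $f(ab)$, and $\vol'=\vol$. The words $ab$ and $bab'$ now show that
$$
s_a=\sum_{v\in V_a}x_v\qquad\text{and}\qquad T_a=\sum_{v\in V_a}\frac{x_vx_v\T}{d(v)}
$$
are the same in both graphs. We first match the vertices so that the vectors $x_v$ agree.

1. We have $|V_a|=1$ if and only if $T_a$ has rank one and some coordinate of $s_a$ equals $1$. Necessity follows from (G2). Conversely, in rank one all the $x_v$ have the same support, so every nonzero coordinate of $s_a$ is at least $|V_a|$. Thus the unique vertices of the two graphs are matched by their colors, and $x_v=s_a$ for them.

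2. Suppose that $|V_a|=3$ in one of the graphs, say $G$. Let $R_w$ be the trace on $V_a$ of a unique vertex $w$, and put $\sigma(R)=\sum_{v\in R}1/d(v)$. The numbers $|R_w|$ and $\sigma(R_w\cap R_{w'})$ are entries of $s_a$ and $T_a$. As the weights are positive, they determine all inclusions between the $R_w$. On at most three points, two incomparable sets share one point if both have size two, and are disjoint otherwise. So the numbers $|R_w\cap R_{w'}|$ agree in the two graphs.

Pad $V'_a$ to three points, and replace every trace of size at least two by its complement. Only empty sets and singletons remain, with the same coincidences in both graphs. Hence some bijection carries every $R_w$ to $R'_w$ (compare Whitney's theorem~\cite{Whitney}). By (G2) and (G4), the $R_w$ cover $V_a$, so no padding was needed. We identify $V_a$ with $V'_a$ by this bijection.

For $b\neq a$, property (G4) expresses $d_b$ on $V_a$ as a combination of the indicators of the $R_w$. This is a linear relation between the coordinates of the $x_v$, that is, a vector of $\ker T_a$. So it holds in $G'$ as well, and $d'_b=d_b$ on $V_a$.

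It remains to match $d_a$. Suppose that the $R_w$ separate $v$ from both other vertices. Then $\one_{\{v\}}$ is a linear combination of indicators of intersections of the $R_w$. On three points, each nonempty intersection is an intersection of at most two of them. So $\sigma(\{v\})=1/d(v)$ agrees in the two graphs, and hence so does $d_a(v)$. The other vertices of $V_a$ have identical neighborhoods outside $V_a$. Their values of $d_a$ have the same sum in both graphs and differ by at most one, since they are degrees in a graph on three vertices. So these values agree after a permutation.

3. The remaining classes have size two in both graphs. Let $V_a=\{u,v\}$. If the $b$th coordinate of $s_a$ equals $1$, say $d_b(u)=1$, then the $b$th row of $T_a$ is $x_u/d(u)$, and its $b$th entry is $1/d(u)$. This gives $x_u$ and $x_v=s_a-x_u$. If no coordinate equals $1$, then, by (G3), $x_u-x_v$ is $0$ or $\pm e_b$ for some $b$. So $\{x_u,x_v\}=\{\lfloor s_a/2\rfloor,\lceil s_a/2\rceil\}$.

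4. We turn to the edges. Let $L_a\subseteq\mathbb{R}^{V_a}$ be spanned by the functions $d_b$. It is the same in both graphs. We claim that it contains the indicator of every trace on $V_a$. For sizes one and three, this is clear from (G4). It is also clear for a pair $\{u,v\}$ with no one-point trace. For any other pair, $x_u$ and $x_v$ are not proportional, so $L_a=\mathbb{R}^{V_a}$. Indeed, by (G3), either their supports differ or, say, $x_u=x_v+e_b$. In the latter case proportionality would give $x_u=je_b$ with $j\geq2$, contrary to (G2).

Let $a\neq a'$ and $E=(A-A')[V_a,V_{a'}]$. Its columns lie in $L_a$, and its rows lie in $L_{a'}$. The frequencies of the words $baa'b'$ give $\varphi\T D^{-1}ED^{-1}\psi=0$ for all $\varphi\in L_a$ and $\psi\in L_{a'}$. Taking $\varphi=ED^{-1}\psi$, we get $ED^{-1}\psi=0$. Letting $\psi$ run over the rows of $E$, we get $E=0$. Finally, a graph on at most three labelled vertices is determined by its degrees, so the edges inside the classes agree too.
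\end{proof}

\section{Insufficiency of $O(n^{4/3})$ colors: octahedra}
\label{sc:oct}

We complete the proof of Theorem~\ref{th:all} with a distribution on graphs that defeats every decoder. The switch used below is the Pasch trade of design theory. It is also an instance of Godsil--McKay switching~\cite{GM}.

Take the octahedron $K_{2,2,2}$. Its eight faces split into four {\it even} and four {\it odd} faces, so that faces with a common edge have different parities. Add $n-6$ {\it outer} vertices. Each of them independently chooses a uniformly random face and is joined to its three vertices. The outer vertices are exactly the vertices of degree three. So the isomorphism class determines the number $j$ of outer vertices on even faces, up to replacing $j$ by $n-6-j$.

Suppose that a monochromatic set $U$ of four outer vertices occupies the four even faces. We claim that moving it to the four odd faces does not change the law of the color sequence. All degrees stay the same. From a vertex $x$ of the octahedron, the walk enters $U$ and then moves to $y$ with probability $r(x,y)/(3d(x))$, where $r(x,y)$ counts the faces of $U$ containing $x$ and $y$. For both parities, $r(x,y)$ is $2$, $1$ or $0$ according to whether $x,y$ are equal, adjacent or opposite. Also, a stationary walk that starts in $U$ moves to a uniform vertex of the octahedron in both cases. This proves the claim.

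Fix $t$, and take $t$ disjoint groups of $\lfloor(n-6)/t\rfloor$ outer vertices. Let $\eta$ count the monochromatic quadruples in one group. Quadruples that share at most one vertex are monochromatic independently. Summing over overlaps of sizes two, three and four gives
$$
\frac{\mathrm{Var}\,\eta}{({\sf E}\eta)^2}=O\left(\frac m{n^2}+\frac{m^2}{n^3}+\frac{m^3}{n^4}\right).
$$
Thus ${\sf P}(\eta>0)\geq({\sf E}\eta)^2/{\sf E}\eta^2$ is bounded away from zero if $m=O(n^{4/3})$, and tends to one if $m=o(n^{4/3})$. The groups are independent.

Looking only at the coloring, select one monochromatic quadruple in each group that has one. Each selected quadruple independently occupies all four faces of one parity with probability $2\cdot4!/8^4=3/256$. Let $K$ be the number of those that do. Condition on the coloring, on which quadruples these are, and on the faces of all other outer vertices. The $K$ parities are then independent fair coins, and they are independent of the color sequence. Moreover, $j$ is a constant plus four times the number of even parities. So the conditional success probability of any decoder is at most the sum of the two largest point probabilities of $\mathrm{Bin}(K,1/2)$. This sum is $3/4$ for $K=2$, and it tends to zero as $K\to\infty$.

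If $m=O(n^{4/3})$ along a subsequence, take $t=2$. Then ${\sf P}(K=2)$ is bounded away from zero, so $\rho(n,m)$ does not tend to one. If $m=o(n^{4/3})$, then $K$ converges in distribution to $\mathrm{Bin}(t,3/256)$. Since $t$ is arbitrary, $\rho(n,m)\to0$. \qed

\section{Remarks and further questions}
\label{sc:last}

\subsection{Length of the observation}

The decoder of Section~\ref{sc:all} needs only words of length at most four. The decoder of Theorem~\ref{th:two} uses the exact frequencies of long words and an exhaustive search. Can a $2$-colored random graph be recovered from polynomially many steps of the walk, or even in polynomial time?

\subsection{Sparse graphs}

The graphs of Section~\ref{sc:oct} have vertices of linear degree, and the proof of Lemma~\ref{lm:stable} uses the density of $G_n$. How many colors are needed for all graphs of bounded degree? Do two colors suffice for a random cubic graph?

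\subsection{Return times}

If one color class is a single vertex, then the observations are the return times studied in~\cite{BKL}. Our proof needs both classes to be large, so it does not cover this case. We do not know whether the return times to one vertex determine almost every graph among the graphs of the same size.

\end{document}
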